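\documentclass[12pt, a4paper]{amsart}
\usepackage{fullpage, amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Denseness in henselizations in the theory of algebraic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the models of the theory of algebraic fields are dense in every henselization of cohomological dimension greater than one, and that this bound is best possible.
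Assuming the finiteness of Tate--Shafarevich groups, we determine all valuations at which denseness fails, and deduce that it holds whenever the residue field is not algebraically closed.
\end{abstract}

\maketitle

\section{Introduction}

A non-trivial valuation on an algebraic field, that is, on an algebraic extension of $\QQ$, has rank one. An algebraic field is therefore dense in each of its henselizations.
A model of the common first-order theory of algebraic fields has many more valuations, most of which are unrelated to its arithmetic, and one would like to know at which of them denseness survives.

Anscombe, Dittmann and Fehm \cite[Theorem 1.1]{ADF} prove that every such model is dense in its real closures and its $p$-adic closures. This had been known for fields satisfying a geometric local-global principle, see \cite{Pop}.
They also show that denseness can fail for other valuations \cite[Remark 6.12]{ADF}.

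In this note we treat arbitrary valuations. We write $Fv$, $vF$ and $F^h$ for the residue field, the value group and a henselization of a valued field $(F,v)$.
Our first result is unconditional and holds in every characteristic:

\begin{Theorem}\label{thm:A}
Let $F$ be a model of the theory of algebraic extensions of global fields, and let $v$ be a valuation on $F$ such that some finite separable extension of $F^h$ has non-trivial Brauer group.
Then $F$ is dense in $F^h$, and $vF/\Delta$ is divisible for every non-trivial convex subgroup $\Delta$ of $vF$.
If $v$ is non-trivial and $Fv$ is formally real, then $F^h$ is real closed.
\end{Theorem}

In characteristic zero the hypothesis says that $\cd(F^h)>1$, and denseness can fail when $\cd(F^h)=1$ (Example \ref{ex:sharp}).
The hypothesis holds, for instance, if $vF$ has a least positive element and $Fv$ is not algebraically closed, or if $Fv$ is finite and $vF$ is not divisible.
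The theorem contains \cite[Theorem 1.1]{ADF}, see Remark \ref{rem:recover}, and its proof needs neither $p$-Pythagoras numbers nor approximation theorems for infinite sets of primes.

The statement one would really like is that denseness holds as soon as $Fv$ is not algebraically closed.
We cannot prove this unconditionally. We do obtain it, together with an exact criterion, from a standard conjecture:

\begin{Theorem}\label{thm:B}
Assume that the Tate--Shafarevich groups of Jacobians over number fields are finite.
Let $F$ be a model of the theory of algebraic fields and let $v$ be any valuation on $F$. The following are equivalent:
\begin{enumerate}
\item $F$ is not dense in $F^h$.
\item There is a non-trivial coarsening $w$ of $v$ such that $Fw$ is not separably closed, while its henselization with respect to the valuation induced by $v$ is separably closed.
\end{enumerate}
In particular, $F$ is dense in $F^h$ whenever $Fv$ is not algebraically closed, and whenever $vF$ has no non-trivial divisible convex subgroup.
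\end{Theorem}

In one case the required finiteness is supplied by the $2$-converse theorem of the recent preprint \cite{OAI}. That theorem is used only for the following result.

\begin{Theorem}\label{thm:C}
Let $F\equiv\QQ$. Then $F$ is dense in its henselization with respect to every valuation whose residue field has a separable quadratic extension.
Every valuation on $F$ with finite residue field is a $p$-valuation.
\end{Theorem}

As an application we extend \cite[Corollary 1.2]{ADF} to a characterization:

\begin{Corollary}\label{cor:def}
Let $F$ be an algebraic field. Assume either that $\cd(F)>1$, or that the Tate--Shafarevich groups of Jacobians over number fields are finite.
Then $F[[t]]$ is definable in $F((t))$ by a parameter-free existential formula in the language of rings if and only if $F$ is not real closed and carries no non-trivial henselian valuation.
\end{Corollary}

The three theorems follow from versions of Ostrowski's theorem for ultraproducts of global fields. To prove these, we exhibit a diophantine set which is large in every global field but bounded in $F^h$.
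For Theorem \ref{thm:A} we use the traces of norm one elements of a division algebra, which were introduced by Poonen \cite{Poo}, generalized by Dittmann \cite{Dit}, and also underlie \cite{ADF2}.
Dittmann's thesis \cite{DitT} applies such sets to valuations on the fields considered here, and to embedded residue. We know it only from its abstract, and it may overlap with Section \ref{sec:brauer} and its consequences.

In cohomological dimension one there are no division algebras, and we use torsors under Jacobians instead. We find points on them by Swinnerton-Dyer's method \cite{CSS}, with auxiliary primes in the manner of \cite{MR}.
Schinzel's hypothesis is replaced by a theorem on linear forms in primes, as in \cite{HSW}. The version we need is due to Kai \cite{Kai} and was applied to Selmer groups in \cite{KP,Zyw}.
The idea of deriving diophantine conditions at infinitely many primes from the finiteness of Tate--Shafarevich groups also occurs in recent work on Hilbert's tenth problem over $\QQ$, see \cite{BB,KPV}.

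\section{Statement of general results}

We refer to \cite{EP} for valuations, and write $\OO_v$ and $\mfm_v$ for the valuation ring of $v$ and its maximal ideal. \emph{Real} means formally real.
If $w$ is a coarsening of $v$, then $\bar v$ denotes the induced valuation on $Fw$.
Recall that the coarsening of the valuation of $F^h$ which prolongs $w$ has as its residue field a henselization of $(Fw,\bar v)$.
We call $v$ {\bf strict over} $w$ if this henselization is separably closed.
If this holds and $w\neq v$, then $Fv$ is algebraically closed and $\bar v(Fw)$ is a non-trivial divisible convex subgroup of $vF$.

A {\bf Hensel polynomial} for $v$ is a polynomial $X^n+X^{n-1}+c_{n-2}X^{n-2}+\dots+c_0$ with all $c_j\in\mfm_v$. We consider two conditions on a valued field $(F,v)$:
\begin{enumerate}
\item[${\rm D}_v$] For every Hensel polynomial $g$ and every $a\in F^\times$ there is $x\in F$ with $v(g(x))\geq v(a)$.
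\item[${\rm R}_v$] For all $0\neq a\in\mfm_v$, $b\in F^\times$ and $n\geq1$ there is $x\in F$ with $0\leq v(bx^n)\leq nv(a)$.
\end{enumerate}

\begin{Lemma}\label{lem:D}
\begin{enumerate}
\item $F$ is dense in $F^h$ if and only if $(Fw,\bar v)$ is henselian for every non-trivial coarsening $w$ of $v$.
\item ${\rm D}_v$ implies that $F$ is dense in $F^h$.
\item ${\rm R}_v$ implies that $vF/\Delta$ is divisible for every non-trivial convex subgroup $\Delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) is due to Ershov, see \cite[Lemma 3.1]{ADF}.
For (2), apply ${\rm D}_v$ with $0\neq a\in\mfm_w$. It shows that every Hensel polynomial for $\bar v$ has a zero in $Fw$, so $\bar v$ is henselian by \cite[Theorem 4.1.3]{EP}.
For (3), take $a$ with $0<v(a)\in\Delta$.
\end{proof}

For the rest of this section let $F=\prod_iK_i/\mathcal{U}$ be an ultraproduct of global fields. Every finite extension of $F$ is again of this form.
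An {\bf internal place} of $F$ is an element $\mfp=(\mfp_i)_i$ of the ultraproduct of the sets of places of the $K_i$.
It comes with a hyperreal absolute value $|\cdot|_\mfp$ and with the field $F_\mfp=\prod_i(K_i)_{\mfp_i}/\mathcal{U}$.
Let $\Sigma=\prod_i\Sigma_i/\mathcal{U}$, where $\Sigma_i$ is a set of places of $K_i$.
A valuation $v$ on $F$ is {\bf supported on} $\Sigma$ if for any finitely many $c_1,\dots,c_m\in\mfm_v$ there is $\mfp\in\Sigma$ with $|c_j|_\mfp<1$ for all $j$.
We call $v$ {\bf arithmetic} if it is supported on the set of all internal places.

If the $K_i$ are number fields we put $\OO_F=\prod_i\OO_{K_i}/\mathcal{U}$. We say that $\OO_F$ is {\bf $v$-bounded} if $a\OO_F\subseteq\OO_v$ for some $a\in F^\times$.

\begin{Proposition}\label{prop:arith}
Every arithmetic valuation $v$ satisfies ${\rm D}_v$ and ${\rm R}_v$.
If the $K_i$ are number fields and $\OO_F\subseteq\OO_v$, then $v$ is arithmetic.
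\end{Proposition}

\begin{Proposition}\label{prop:brauer}
If some finite separable extension of $F^h$ has non-trivial Brauer group, then $v$ is arithmetic.
If moreover the $K_i$ are number fields and $Fv$ is not real, then $\OO_F\subseteq\OO_v$.
\end{Proposition}

\begin{Proposition}\label{prop:bounded}
Let the $K_i$ be number fields and suppose that $\OO_F$ is $v$-bounded.
Then $\OO_F\subseteq\OO_v$, or $v$ is strict over a proper coarsening $w$ with $\OO_F\subseteq\OO_w$.
\end{Proposition}

\begin{Proposition}\label{prop:sha}
Let $\ell$ be a prime number and let the $K_i$ be number fields containing $\mu_\ell$.
Assume either that all Jacobians over the $K_i$ have finite Tate--Shafarevich group, or that $\ell=2$ and $K_i=\QQ$ for all $i$.
If there is $b\in F$ such that $1+b^\ell$ is not an $\ell$-th power in $F^h$, then $\OO_F$ is $v$-bounded.
\end{Proposition}

We prove Propositions \ref{prop:arith} and \ref{prop:bounded} in Section \ref{sec:arith}, Proposition \ref{prop:brauer} in Section \ref{sec:brauer}, and Proposition \ref{prop:sha} in Sections \ref{sec:jac} and \ref{sec:selmer}.
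The passage from ultraproducts to arbitrary models is made in Section \ref{sec:algebraic}. Section \ref{sec:counter} shows that the bounds are sharp.

\section{Arithmetic valuations}\label{sec:arith}

Let $F=\prod_iK_i/\mathcal{U}$ be an ultraproduct of global fields.

\begin{Lemma}\label{lem:support}
Suppose that each $\Sigma_i$ is a non-empty finite set of non-archimedean places of $K_i$, or the set of all non-archimedean places of a number field $K_i$.
Let $R_i$ be the intersection of the corresponding valuation rings.
If $\prod_iR_i/\mathcal{U}\subseteq\OO_v$, then $v$ is supported on $\Sigma$.
\end{Lemma}

\begin{proof}
Let $c_1,\dots,c_m\in\mfm_v$, and suppose that no $\mfp\in\Sigma$ satisfies $|c_j|_\mfp<1$ for all $j$.
The ring $R_i$ is a Dedekind domain whose maximal ideals correspond to the elements of $\Sigma_i$. So for almost all $i$, the $R_i$-module generated by the $i$-th components of the $c_j$ contains $1$.
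Hence $1\in\sum_jc_j\OO_v\subseteq\mfm_v$, which is absurd.
\end{proof}

\begin{Lemma}\label{lem:approx}
Let $v$ be non-trivial and supported on $\Sigma$. Let $g\in F[X]$ and $c_1,\dots,c_m\in\mfm_v$.
Suppose that $g$ has a zero in $F_\mfp$ for every $\mfp\in\Sigma$ with $|c_j|_\mfp<1$ for all $j$.
Then for every $a\in F^\times$ there is $x\in F$ with $v(g(x))\geq v(a)$.
\end{Lemma}

\begin{proof}
We may assume that $a\in\mfm_v$. A non-zero element of a global field has absolute value less than $1$ at only finitely many places.
Weak approximation in each $K_i$ therefore yields $x\in F$ such that $|g(x)|_\mfp\leq|a|_\mfp$ for every $\mfp\in\Sigma$ at which $a,c_1,\dots,c_m$ all have absolute value less than $1$.
If $v(g(x))<v(a)$, then the elements $a,c_1,\dots,c_m,a/g(x)$ of $\mfm_v$ contradict the assumption that $v$ is supported on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arith}]
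The second assertion is a case of Lemma \ref{lem:support}. For the first we may assume that $v$ is non-trivial.

Let $g$ be a Hensel polynomial of degree $n$ with lower coefficients $c_j$.
Since $-1$ is a simple zero of $X^n+X^{n-1}$, there is a positive integer $N$ such that every polynomial over $\mathbb{R}$ of the same shape, with lower coefficients in $(-1/N,1/N)$, has a real zero.
By this and Hensel's lemma, $g$ has a zero in $F_\mfp$ whenever $|c_j|_\mfp<1$ and $|Nc_j|_\mfp<1$ for all $j$. So Lemma \ref{lem:approx} gives ${\rm D}_v$.

Let $a,b,n$ be as in ${\rm R}_v$. In a local field in which $0<|a|<1$ and $b\neq0$, the set of $x$ with $|a|^n\leq|bx^n|\leq1$ has non-empty interior.
By weak approximation there is $x\in F^\times$ satisfying these inequalities at every internal place $\mfp$ with $|a|_\mfp<1$.
As $v$ is arithmetic, neither $(bx^n)^{-1}$ nor $bx^na^{-n}$ lies in $\mfm_v$.
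\end{proof}

We will use the theorem of Frey and Prestel that the henselization of a PAC field with respect to a non-trivial valuation is separably closed \cite[Corollary 11.5.5]{FJ}.

\begin{Lemma}\label{lem:PAC}
Let the $K_i$ be number fields and let $w$ be a non-trivial valuation with $\OO_F\subseteq\OO_w$.
Then there is a valuation $u$ with $\OO_F\subseteq\OO_u\subseteq\OO_w$ such that $(Fw,\bar u)$ is henselian and $Fu$ is finite or PAC.
\end{Lemma}

\begin{proof}
Let $M$ be a maximal ideal of $\OO_F$ containing $\mfm_w\cap\OO_F$.
For every $x\in F^\times$ there is $r\in\OO_F$ with $rx\in\OO_F$ and $(1-r)/x\in\OO_F$, since this holds in Dedekind domains.
Hence the localization $(\OO_F)_M$ is the ring of a valuation $u$. It is contained in $\OO_w$, so $M\neq0$.
By Proposition \ref{prop:arith} and Lemma \ref{lem:D}, $(Fw,\bar u)$ is henselian.

Suppose that $Fu=\OO_F/M$ is infinite. Let $f\in\OO_F[X,Y]$ have degree $d$, with reduction modulo $M$ absolutely irreducible of degree $d$.
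By \cite[Theorem 11.2.3]{FJ} it suffices to show that this reduction has a zero.
By Noether's theorem on absolute irreducibility, there is an integer polynomial $h$ in the coefficients with $h(f)\notin M$ whose non-vanishing, over any field, implies absolute irreducibility and degree $d$.
By the Weil bound, there is $Q$ such that every absolutely irreducible polynomial of degree $d$ in two variables over a finite field with at least $Q$ elements has a zero.

Choose $b_1,\dots,b_Q\in\OO_F$ distinct modulo $M$, put $e=h(f)\prod_{j<k}(b_j-b_k)\notin M$, and fix $0\neq a\in M$.
In each component, $f$ has a zero modulo every prime not containing $e$.
The Chinese remainder theorem thus gives $x,y\in\OO_F$ such that, componentwise, $z=ef(x,y)$ lies in every prime containing $a$.
Then $a$ and $1-rz$ generate the unit ideal of $\OO_F$ for every $r\in\OO_F$. This forces $z\in M$, hence $f(x,y)\in M$.
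\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Suppose that $a\OO_F\subseteq\OO_v$ but $\OO_F\not\subseteq\OO_v$.
The ring generated by $\OO_v$ and $\OO_F$ is contained in $a^{-1}\OO_v\neq F$, so it is the ring of a non-trivial proper coarsening $w$ of $v$.
Let $u$ be as in Lemma \ref{lem:PAC}. Then $w$ is the finest common coarsening of $u$ and $v$.

If $u=w$, then $Fw$ carries the non-trivial valuation $\bar v$, so it is infinite and hence PAC. By the Frey--Prestel theorem, $v$ is strict over $w$.
If $u\neq w$, then $\bar u$ and $\bar v$ are independent non-trivial valuations on $Fw$, and $\bar u$ is henselian.
The henselization of $(Fw,\bar v)$ then carries two independent henselian valuations, so it is separably closed by F.~K.~Schmidt's theorem \cite[Theorem 4.4.1]{EP}.
\end{proof}

\section{Henselizations with non-trivial Brauer group}\label{sec:brauer}

Let again $F=\prod_iK_i/\mathcal{U}$ be an ultraproduct of global fields. Recall that $F^h$ is real if and only if $Fv$ is real.

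\begin{Lemma}\label{lem:real}
If $Fv$ is real, then $v$ is supported on the set of real internal places.
\end{Lemma}

\begin{proof}
As $-1$ is not a sum of two squares in $F$, almost all $K_i$ are number fields.
Let $c_1,\dots,c_m\in\mfm_v$, and suppose that no real $\mfp$ satisfies $|c_j|_\mfp<1$ for all $j$.
Then almost all components of $\sum_jc_j^2-1$ are totally non-negative, hence sums of four squares by Siegel's theorem.
So $1+y_1^2+\dots+y_4^2=\sum_jc_j^2\in\mfm_v$ for some $y_k\in F$. This is impossible when $Fv$ is real.
\end{proof}

For a central simple algebra $A$ let $S(A)$ be the set of reduced traces of the elements of $A$ of reduced norm $1$. We quote the following result.

\begin{Proposition}[{\cite[Proposition 2.9]{Dit}}]\label{prop:Dit}
Let $A$ be a central division algebra of prime degree $\ell$ over a global field $K$ without real places. Let $R$ be the intersection of the valuation rings of the finitely many places at which $A$ does not split.
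Then $R=S(A)$ if $\ell>2$, and $R=S(A)-S(A)$ if $\ell=2$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{prop:brauer}]
By Lemma \ref{lem:real} we may assume that $F^h$ is not real.
Take a Brauer class of prime order $\ell$ over a finite separable extension of $F^h$, and a finite Galois splitting field $L$.
The class stays non-zero over the fixed field of an $\ell$-Sylow subgroup, and from there $L$ is reached by a tower of cyclic extensions of degree $\ell$.
Over the last field $E$ of this tower where the class is non-zero, it is represented by a division algebra of degree $\ell$.
Write this algebra as $A\otimes_{F'}E$, where $F'/F$ is a finite subextension of $E/F$, chosen so large that it is not real.

Now $F'=\prod_iK_i'/\mathcal{U}$, and $A$ is an ultraproduct of central division algebras $A_i$ of degree $\ell$ over global fields $K_i'$ without real places.
Let $\Sigma_i$ be the finite set of places at which $A_i$ does not split. It is non-empty by the Albert--Brauer--Hasse--Noether theorem.
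Let $v'$ be the restriction to $F'$ of the henselian valuation of $E$.

Let $\alpha\in A$ have reduced norm $1$. Its reduced characteristic polynomial has constant term $\pm1$ and is a power of an irreducible polynomial over $E$.
As $E$ is henselian, all its roots have the same value, which must be $0$. Thus $S(A)\subseteq\OO_{v'}$.
By Proposition \ref{prop:Dit}, $\OO_{v'}$ contains the ultraproduct of the rings $R_i$ attached to the $\Sigma_i$.
So $v'$ is arithmetic by Lemma \ref{lem:support}, and restricting places shows that $v$ is arithmetic.
In the case of number fields we have $\OO_{K_i}\subseteq R_i$, whence $\OO_F\subseteq\OO_v$.
\end{proof}

\section{A family of Jacobians}\label{sec:jac}

Fix a prime number $\ell$ and a primitive $\ell$-th root of unity $\zeta$.
For a field $E\supseteq\QQ(\zeta)$ put $H(E)=E^\times/E^{\times\ell}$, and write $\equiv$ for equality in $H(E)$.
For $\lambda\in E\setminus\{0,-1\}$ let $C_\lambda$ be the smooth projective curve
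$$
 y^\ell=\frac{x(x-1)}{x-t},\qquad\text{where } t=1+\frac1\lambda.
$$
For $\ell=2$ this is the Legendre family, and for odd $\ell$ it is related to the curves with real multiplication of \cite{TTV}.
The map $x$ is ramified exactly at four rational points $P_0,P_1,P_t,P_\infty$, where it is totally ramified, so the genus is $\ell-1$.
The automorphisms
$$
 \rho(x,y)=(x,\zeta y),\qquad \sigma(x,y)=(t/x,1/y)
$$
satisfy $\sigma^2=1$ and $\sigma\rho=\rho^{-1}\sigma$.
Through $\rho$, the ring $\ZZ[\zeta]$ acts on the Jacobian $J_\lambda$. The element $\pi=1-\zeta$ is an isogeny of degree $\ell^2$, and its dual $1-\zeta^{-1}$ has the same kernel.

The functions $x$ and $x-1$ have divisors $\ell(P_0-P_\infty)$ and $\ell(P_1-P_\infty)$. By Kummer theory they are independent modulo $\ell$-th powers in the geometric function field.
So the classes of $P_0-P_\infty$ and $P_1-P_\infty$ form a basis of $J_\lambda[\pi]$, and the Weil pairing with this basis identifies $J_\lambda[\pi]$ with $\mu_\ell^2$. Let
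$$
 W_\lambda(E)\subseteq H^1(E,J_\lambda[\pi])=H(E)\times H(E)
$$
be the image of $J_\lambda(E)/\pi J_\lambda(E)$ under the connecting homomorphism.

By \cite[Theorem 2.3]{Sch}, this homomorphism is given by evaluating the pair $(x,x-1)$ on divisors of degree zero.
At zeros and poles one uses $x\equiv(x-t)/(x-1)$ and $x-1\equiv(x-t)/x$. The values at $P_\infty$, $P_0$ and $P_1$ are $(1,1)$, $(t,-1)$ and $(1,1-t)$.
Hence $W_\lambda(E)$ contains
$$
 \tau_1(\lambda)=\Big(\frac{\lambda+1}{\lambda},-1\Big)\qquad\text{and}\qquad\tau_2(\lambda)=(1,-\lambda).
$$
Moving divisors away from the ramification points, we also see that $W_\lambda(E)$ is generated by the elements
\begin{equation}\label{eq:gen}
 \big(N_{E'/E}(x),\,N_{E'/E}(x-1)\big),
\end{equation}
where $E'/E$ is finite and $x\in E'\setminus\{0,1,t\}$ satisfies $x(x-1)\equiv x-t$ in $H(E')$.

\begin{Lemma}\label{lem:family}
The relation $\xi\in W_\lambda(E)$ is defined by an existential formula over $\QQ(\zeta)$ which does not depend on $E$.
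If $E$ is a local field, then $W_\lambda(E)$ is locally constant as a function of $\lambda$.
\end{Lemma}

\begin{proof}
The $J_\lambda$ form an abelian scheme $\mathcal{J}$ over $B=\mathbb{A}^1\setminus\{0,-1\}$, and $\pi\colon\mathcal{J}\to\mathcal{J}$ is a $\mu_\ell^2$-torsor.
Its twists form a smooth proper scheme over $B\times\mathbb{G}_m^2$, whose fibre over $(\lambda,\xi)$ has an $E$-point if and only if $\xi\in W_\lambda(E)$. This proves the first claim.
Over a local field, the image of the rational points under a smooth proper morphism is open and closed, and $H(E)$ is finite. This proves the second.
\end{proof}

\begin{Lemma}\label{lem:sound}
If $(E,v)$ is henselian and $v(\ell^4\lambda)<0$, then $W_\lambda(E)\subseteq 1\times H(E)$.
\end{Lemma}

\begin{proof}
We have $v(t-1)>4v(\ell)$. Let $x\in E'$ be as in \eqref{eq:gen}.
By Hensel's lemma, every $z\in E'$ with $v(z-1)>2v(\ell)$ is an $\ell$-th power.
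If $v(x-1)>2v(\ell)$, this applies to $x$. Otherwise it applies to $1-\frac{t-1}{x-1}=\frac{x-t}{x-1}\equiv x$.
\end{proof}

Now let $E$ be a local field, with Hilbert symbol $(\cdot,\cdot)_E$ of order $\ell$. We define a pairing on $H(E)\times H(E)$ by
$$
 [(a,b),(a',b')]=(a,b')_E\,(b,a')_E.
$$

\begin{Lemma}\label{lem:isotropic}
This pairing is trivial on $W_\lambda(E)$.
\end{Lemma}

\begin{proof}
Take two generators \eqref{eq:gen}, coming from $x\in E'$ and $x'\in E''$.
By the projection formula, their pairing is the product of the pairings of $(a,b)=(x,x-1)$ and $(a',b')=(x',x'-1)$ over the fields $L$ that are factors of $E'\otimes_EE''$.

If $x=x'$ in $L$, the factor is $(a,b)_L(b,a)_L=1$.
Otherwise, note that the Steinberg relation for $B/A$ gives $(A,-B)_L=(A/B,A-B)_L$ for distinct $A,B\in L^\times$.
Apply this to $A=x-e$ and $B=x'-e$ for $e=0,1,t$. As $x-t\equiv ab$ and $x'-t\equiv a'b'$, we get
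$$
 (ab,-a'b')_L=\Big(\frac{ab}{a'b'},\,x-x'\Big)_L=(a,-a')_L\,(b,-b')_L.
$$
Expanding the left-hand side gives $(a,b')_L(b,a')_L=1$.
\end{proof}

\begin{Lemma}\label{lem:local}
Let $E$ be a non-archimedean local field of residue characteristic different from $\ell$, with normalized valuation $v$.
Write $W=W_\lambda(E)$ and $H=H(E)$, and let $U\subseteq H$ be the subgroup of classes of units.
\begin{enumerate}
\item If $v(\lambda)=v(\lambda+1)=0$, then $W=U\times U$.
\item If $v(\lambda)<0$, then $W=1\times H$.
\item If $v(\lambda+1)=1$, then $W\subseteq H\times U$ and $W\cap(U\times U)=U\times1$.
\item If $v(\lambda)=1$, then $W=\langle\tau_1(\lambda),\tau_2(\lambda)\rangle$ and $W\cap(U\times U)=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Recall that $|H|=\ell^2$, that $|U|=\ell$, and that $U$ is its own annihilator under the Hilbert symbol.
Since $J_\lambda(E)$ has a subgroup of finite index on which $\pi$ is bijective, $|W|=|J_\lambda(E)[\pi]|=\ell^2$. Let $x\in E'$ be as in \eqref{eq:gen}.

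(1) Here $t$ and $t-1$ are units. So either at most one of $x,x-1,x-t$ is a non-unit, or all three have the same value.
In both cases their normalized values in $E'$ are divisible by $\ell$. Hence $W\subseteq U\times U$, with equality by counting.

(2) This follows from Lemma \ref{lem:sound} by counting.

(3) Here $v(t)=1$. If $v(x)>0$ then $x-1$ is a unit, and otherwise $x-1\equiv1-t/x\equiv1$. So $W\subseteq H\times U$.
As $(t,-1)\in W$, the group $W\cap(U\times U)$ has order $\ell$. By Lemma \ref{lem:isotropic} it pairs trivially with $(t,-1)$, so it equals $U\times1$.

(4) The pairs $\tau_1(\lambda)$ and $\tau_2(\lambda)$ have values $(-1,0)$ and $(0,1)$. They therefore generate a group of order $\ell^2$ which meets $U\times U$ trivially.
\end{proof}

For a number field $K\ni\zeta$ let $\Sel_\lambda(K)$ be the group of those $\xi\in H(K)\times H(K)$ that lie in $W_\lambda(K_\mfp)$ for every place $\mfp$. Then
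$\Sel_\lambda(K)/W_\lambda(K)\cong\Sha(J_\lambda/K)[\pi]$.

\begin{Lemma}\label{lem:parity}
If $M=\Sha(J_\lambda/K)[\ell^\infty]$ is finite, then $\dim_{\mathbb{F}_\ell}M[\pi]\neq1$.
\end{Lemma}

\begin{proof}
The Cassels--Tate pairing $\beta$ attached to the canonical polarization is non-degenerate on $M$ and invariant under $\rho$ and $\sigma$. It is alternating because $C_\lambda$ has a rational point, see \cite{PS}.
Suppose that $\dim M[\pi]=1$. Then $M$ is a cyclic module over the discrete valuation ring $\ZZ_\ell[\zeta]$, generated by some $m\neq0$.
For $\ell=2$ this contradicts the properties of $\beta$ at once.

If $\ell$ is odd, one of $m\pm\sigma m$ is again a generator, so we may assume that $\sigma m=\pm m$. For every $k$,
$$
 \beta(m,\rho^km)=\beta(\sigma m,\rho^{-k}\sigma m)=\beta(m,\rho^{-k}m)=\beta(\rho^km,m)=-\beta(m,\rho^km).
$$
So $m$ is orthogonal to all of $M$, a contradiction.
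\end{proof}

\section{Selmer groups and boundedness}\label{sec:selmer}

We need Kai's generalization of \cite[Proposition 1.2]{HSW} to number fields, in the following form.

\begin{Proposition}[{\cite[Proposition 13.2]{Kai}}]\label{prop:Kai}
Let $S$ be a finite set of places of a number field $K$, containing the archimedean ones, such that the ring $\OO_{K,S}$ of $S$-integers is principal.
Let $e_1,\dots,e_r\in\OO_{K,S}$ be distinct, let $C>0$, and for each finite $\mfp\in S$ let $\Omega_\mfp\subseteq K_\mfp\times K_\mfp$ be non-empty and open.
Then there are $\alpha,\beta\in\OO_{K,S}$ such that $(\alpha,\beta)\in\Omega_\mfp$ for all finite $\mfp\in S$, $|\alpha|>C|\beta|$ at all real places, and the $\alpha-e_j\beta$ generate distinct non-zero prime ideals of $\OO_{K,S}$.
\end{Proposition}

The next proposition is unconditional.

\begin{Proposition}\label{prop:selmer}
Let $K\ni\zeta$ be a number field, and let $b\in K$ be such that $c=1+b^\ell$ is not an $\ell$-th power in $K$.
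There is $0\neq a\in\OO_K$ such that every non-zero $s\in a\OO_K$ can be written as $s=\lambda_2-\lambda_1$, with $\lambda_1,\lambda_2\in K\setminus\{0,-1\}$, in such a way that for $i=1,2$ the classes $\tau_1(\lambda_i)$ and $\tau_2(\lambda_i)$ are independent and
$$
 \Sel_{\lambda_i}(K)=\langle(c,1),\tau_1(\lambda_i),\tau_2(\lambda_i)\rangle.
$$
\end{Proposition}

\begin{proof}
Let $S_0$ be the set of finite places at which $6\ell$ or $c$ is not a unit.
Choose $\gamma\in K^\times$ with $t_0=c(1-\gamma^\ell)\notin\{0,1\}$, and put $\lambda_0=1/(t_0-1)$.
The point $(c,b/\gamma)$ of $C_{\lambda_0}$ shows that $(c,1)\in W_{\lambda_0}(K)$.
By Lemma \ref{lem:family} there is $0\neq a\in6\OO_K$ such that $\lambda_0+s\notin\{0,-1\}$ and $(c,1)\in W_{\lambda_0+s}(K_\mfp)$ for all $s\in a\OO_K$ and $\mfp\in S_0$.
Fix $0\neq s\in a\OO_K$, and put $s_1=0$ and $s_2=s$. Throughout, $\{i,j\}=\{1,2\}$.

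We construct a finite set $S$ of places and, for each $\mfp\in S$, an element $\lambda_\mfp\in K_\mfp\setminus\{0,-1,-s,-s-1\}$. At each stage we put
$$
 W_{i,\mfp}=\begin{cases}W_{\lambda_\mfp+s_i}(K_\mfp)&\text{if }\mfp\in S,\\ U_\mfp\times U_\mfp&\text{if }\mfp\notin S,\end{cases}
$$
where $U_\mfp$ is the group of unit classes in $H_\mfp=H(K_\mfp)$.
We let $V_i$ be the finite group of those $\xi\in H(K)\times H(K)$ that lie in $W_{i,\mfp}$ for all $\mfp$. The pairing $[\cdot,\cdot]$ is trivial on each $W_{i,\mfp}$.

To begin, let $S$ contain $S_0$ and the archimedean places, and be so large that $\OO_{K,S}$ is principal and $s$, $s\pm1$, $s+2$ are $S$-units.
Put $\lambda_\mfp=\lambda_0$ for $\mfp\in S_0$, and $\lambda_\mfp=1$ for archimedean $\mfp$.
At any other $\mfp\in S$ the residue field has at least five elements, and we choose an integral $\lambda_\mfp$ not congruent to $0$, $-1$, $-s$ or $-s-1$.
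As $c$ is an $\ell$-th power at all archimedean places, Lemma \ref{lem:local}(1) gives $(c,1)\in V_1\cap V_2$.

\smallskip
\emph{Step 1: Two auxiliary classes.}
By Dirichlet's theorem for ray classes, there are distinct prime ideals $\mfq_1=(d_1)$ and $\mfq_2=(d_2)$ of $\OO_K$ outside $S$ such that $d_1$ and $d_2$ are $\ell$-th powers at all places in $S$.
By Hilbert reciprocity, $c$ and $-1$ are $\ell$-th powers at $\mfq_1$ and $\mfq_2$.
Add both primes to $S$, with $\lambda_{\mfq_i}=d_i-s_i$.
By Lemma \ref{lem:local}(4) and (1), we have $W_{i,\mfq_i}=\langle d_i\rangle\times\langle d_i\rangle$ and $W_{j,\mfq_i}=U_{\mfq_i}\times U_{\mfq_i}$. Therefore
$$
 V_i\supseteq G_i:=\langle c,d_i\rangle\times\langle d_i\rangle.
$$
In the next two steps we achieve equality.

\smallskip
\emph{Step 2: The first coordinate.}
Let $V_i^+=\{z:(z,1)\in V_i\}$, and suppose that $z\in V_i^+\setminus\langle c,d_i\rangle$.
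As $z$ is a unit class at $\mfq_j$, we even have $z\notin\langle c,d_1,d_2\rangle$.
By Kummer theory and Chebotarev's theorem, there is $\mfp\notin S$ at which $c,d_1,d_2$ are $\ell$-th powers and $z$ is not.
Add $\mfp$ to $S$, with $\lambda_\mfp$ of negative value. Then $W_{1,\mfp}=W_{2,\mfp}=1\times H_\mfp$ by Lemma \ref{lem:local}(2).

The inclusions $G_k\subseteq V_k$ persist for $k=1,2$, and each $V_k^+$ is replaced by the subgroup of its elements that are trivial at $\mfp$. In particular $z$ is removed from $V_i^+$.
After finitely many repetitions, $V_i^+=\langle c,d_i\rangle$ for $i=1,2$.

\smallskip
\emph{Step 3: The second coordinate.}
If $V_i\neq G_i$, then by Step 2 there is $\xi=(z,z')\in V_i$ with $z'\notin\langle d_i\rangle$.
Choose $\mfp\notin S$ at which $d_i$ is an $\ell$-th power and $z'$ is not. Add it to $S$, with $\lambda_\mfp+s_i+1$ a uniformizer.
Then $W_{j,\mfp}=U_\mfp\times U_\mfp$, so $V_j$ does not change, while $W_{i,\mfp}$ is as in Lemma \ref{lem:local}(3).
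Thus the new group $V_i'$ contains $G_i$ but not $\xi$.

Let $\eta=(e,e')\in V_i'$. The pairing of $\xi$ and $\eta$ is trivial at every place other than $\mfp$, hence by reciprocity also at $\mfp$.
Since $z,e'\in U_\mfp$, this says that $(z',e)_{K_\mfp}=1$, so $e\in U_\mfp$. Hence $\eta\in V_i$, and $V_i'\subsetneq V_i$.
After finitely many repetitions, $V_1=G_1$ and $V_2=G_2$.

\smallskip
\emph{Step 4: Choice of $\lambda_1$ and $\lambda_2$.}
For $\mfp\in\{\mfq_1,\mfq_2\}$ let $Y_\mfp$ be a unit of $K_\mfp$ which is not an $\ell$-th power, and for the other finite $\mfp\in S$ let $Y_\mfp=1$.
We apply Proposition \ref{prop:Kai} to the five elements $0$ and $-1/(1+e)$, where $e\in\{0,1,s,s+1\}$, with $C$ large and $\Omega_\mfp$ a small neighbourhood of $(Y_\mfp,(\lambda_\mfp-1)Y_\mfp)$.
Put
$$
 Y=\alpha,\qquad X_i=(1+s_i)\alpha+\beta,\qquad \lambda_i=X_i/Y.
$$
Then $\lambda_2-\lambda_1=s$, and $Y,X_1,X_2,X_1+Y,X_2+Y$ generate distinct non-zero prime ideals of $\OO_{K,S}$.
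Moreover $Y\equiv Y_\mfp$ at each finite $\mfp\in S$, and $W_{\lambda_i}(K_\mfp)=W_{i,\mfp}$ for all $\mfp\in S$ by Lemma \ref{lem:family}.
Outside $S$, the element $\lambda_i$ is in case (2) of Lemma \ref{lem:local} at $(Y)$, in case (3) at $(X_i+Y)$, in case (4) at $(X_i)$, and in case (1) everywhere else.
The classes $\tau_1(\lambda_i)$ and $\tau_2(\lambda_i)$ are independent, as they are so at $(X_i)$.

\smallskip
\emph{Step 5: The Selmer groups.}
Let $z\in\{c,d_i\}$ and $\mfp\in S$. Both $(z,1)$ and $\tau_2(\lambda_i)=(1,-X_i/Y)$ lie in $W_{i,\mfp}$, so $(z,-X_i)_{K_\mfp}=(z,Y)_{K_\mfp}$.
By the choice of the $Y_\mfp$, the product of these symbols over $\mfp\in S$ is trivial for $z=c$ and non-trivial for $z=d_i$.
Reciprocity now shows:
\begin{equation}\label{eq:split}
 c\text{ is an $\ell$-th power at $(Y)$ and at $(X_i)$, and $d_i$ is not an $\ell$-th power at $(X_i)$.}
\end{equation}
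Together with Lemma \ref{lem:local}(3), this gives $(c,1)\in\Sel_{\lambda_i}(K)$.

Conversely, let $\eta\in\Sel_{\lambda_i}(K)$. Multiplying $\eta$ by powers of $\tau_1(\lambda_i)$ and $\tau_2(\lambda_i)$, we may assume that both its coordinates are unit classes at $(X_i+Y)$ and at $(Y)$.
Then $\eta\in W_{i,\mfp}$ for all $\mfp\neq(X_i)$.
So $\eta$ pairs trivially with the elements $(d_i,1)$ and $(1,d_i)$ of $V_i$ at all these places, and by reciprocity also at $(X_i)$.
By \eqref{eq:split}, both coordinates of $\eta$ are then unit classes at $(X_i)$.
Hence $\eta\in V_i=G_i$, and $\eta$ is trivial at $(X_i)$ by Lemma \ref{lem:local}(4).
Using \eqref{eq:split} once more, we conclude that $\eta\in\langle(c,1)\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sha}]
Consider first the situation of Proposition \ref{prop:selmer}, with $K$ one of the given number fields and $\lambda\in\{\lambda_1,\lambda_2\}$.
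Then $\Sha(J_\lambda/K)$ is finite. In the first case this is our assumption.
In the second, $J_\lambda$ is an elliptic curve over $\QQ$ with full rational $2$-torsion and $2$-Selmer group of dimension at most $3$, so its $2^\infty$-Selmer corank is at most $1$. By \cite{OAI}, an elliptic curve over $\QQ$ with a rational point of order $2$ and $2^\infty$-Selmer corank at most $1$ has finite Tate--Shafarevich group.
As $\dim\Sha(J_\lambda/K)[\pi]\leq1$, Lemma \ref{lem:parity} shows that this group vanishes. Thus $(c,1)\in W_\lambda(K)$.

Now let $c=1+b^\ell\in F$ and apply the above to almost all components. By Lemma \ref{lem:family} and \L o\'s's theorem, we obtain $0\neq a\in\OO_F$ such that every non-zero $s\in a\OO_F$ is a difference of two elements $\lambda$ with $(c,1)\in W_\lambda(F)$.
For these also $(c,1)\in W_\lambda(F^h)$. Since $c$ is not an $\ell$-th power in $F^h$, Lemma \ref{lem:sound} gives $\ell^4\lambda\in\OO_v$.
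Therefore $\ell^4a\OO_F\subseteq\OO_v$.
\end{proof}

\begin{Corollary}\label{cor:ostrowski}
Assume that the Tate--Shafarevich groups of Jacobians over number fields are finite.
Let $F$ be an ultraproduct of number fields and $v$ a valuation on $F$ with $Fv$ not real.
Then $\OO_F\subseteq\OO_v$, or $v$ is strict over a proper coarsening $w$ with $\OO_F\subseteq\OO_w$.
\end{Corollary}

\begin{proof}
We may assume that $v$ is non-trivial. If $F^h$ is algebraically closed, let $w$ be trivial.
Otherwise, by Galois theory there are a prime $\ell$ and a finite extension $E$ of $F^h$ which contains $\mu_\ell$ and has a cyclic extension of degree $\ell$. So the set $E^\ell$ of $\ell$-th powers is not all of $E$.

There is $b\in E$ with $1+b^\ell\notin E^\ell$. Indeed, otherwise $E^\ell$ is closed under addition. As $E$ is not real, $E^\ell$ then contains $-1$ and is a subfield. Taking the $(\ell-1)$-st difference of $X^\ell$ shows that it contains $\ell!\,x$ for all $x\in E$, a contradiction.

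By Proposition \ref{prop:sha}, the ring $\OO_{F'}$ of $F'=F(\mu_\ell,b)$ is bounded for the valuation induced from $E$.
As $vF$ is cofinal in the value group of $F'$, the subring $\OO_F$ is $v$-bounded. Now apply Proposition \ref{prop:bounded}.
\end{proof}

\section{Algebraic fields and applications}\label{sec:algebraic}

Let $F$ be a model of the theory of algebraic extensions of global fields.
Since $\forall\exists$-sentences are preserved by directed unions, $F$ satisfies the $\forall\exists$-theory of global fields. It is therefore existentially closed in an ultraproduct $F^*$ of global fields.
If $F$ is a model of the theory of algebraic fields we can take these to be number fields, and if $F\equiv\QQ$ we can take $F^*$ to be an ultrapower of $\QQ$.

Much as in \cite[Remark 5.8]{ADF}, we embed $F^*$ over $F$ into an ultrapower $F^{\mathcal{W}}$. For a valuation $v$ on $F$, we let $v^*$ be the restriction to $F^*$ of the ultrapower of $v$.
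Then $(F,v)$ is existentially closed in $(F^*,v^*)$, and
\begin{equation}\label{eq:sandwich}
 F^h\subseteq (F^*)^h\subseteq(F^h)^{\mathcal{W}},\qquad Fv\subseteq F^*v^*\subseteq(Fv)^{\mathcal{W}}.
\end{equation}
In particular, ${\rm D}_{v^*}$ implies ${\rm D}_v$, and ${\rm R}_{v^*}$ implies ${\rm R}_v$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
A non-split algebra over a finite separable extension $E$ of $F^h$ stays non-split over $E^{\mathcal{W}}$, which contains $E\cdot(F^*)^h$.
So $v^*$ is arithmetic by Proposition \ref{prop:brauer}. The first two claims follow from Proposition \ref{prop:arith} and Lemma \ref{lem:D}.

Let $v$ be non-trivial with $Fv$ real. Then $F^*v^*$ is real.
Let $g\in F[X]$ be of odd degree or of the form $X^{2n}-b^2$. By Lemmas \ref{lem:real} and \ref{lem:approx} and existential closedness, $v(g(x))$ can be made arbitrarily large with $x\in F$.
It follows that polynomials of odd degree over $Fv$ have a zero, that every element of $Fv$ is a square up to sign, and that $vF$ is divisible.
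So $Fv$ is real closed, and $F^h$ is real closed by \cite[Theorem 4.3.7]{EP}.
\end{proof}

\begin{Remark}\label{rem:recover}
Let $F$ have characteristic zero. Suppose that $Fv$ has an extension of degree $n$ and that $vF$ is not $n$-divisible.
Lifting this extension gives an extension of $F^h$ of degree $n$ whose non-zero norms have values in $n\,vF$. The norm map is thus not surjective, so $\cd(F^h)>1$ by \cite[II.3.1]{Ser}.

This applies in particular to $p$-valuations. For these, Theorem \ref{thm:A} says that $vF$ is a $\ZZ$-group, so that $F^h$ is the $p$-adic closure, and that $F$ is dense in it.
For an ordering, Theorem \ref{thm:A} says that every non-trivial convex valuation has real closed residue field and divisible value group. By \cite[Proposition 3.8]{ADF}, this means that $F$ is dense in the real closure.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In the situation of (2), $(Fw,\bar v)$ is not henselian, so (1) holds by Lemma \ref{lem:D}. Moreover $v$ is then strict over $w\neq v$, so the last sentence of the theorem follows from the equivalence.

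Assume (1). Then $v^*$ is not arithmetic. By Lemma \ref{lem:real}, Corollary \ref{cor:ostrowski} and Proposition \ref{prop:arith}, it is strict over an arithmetic coarsening $w'$. Let $w_0$ be the restriction of $w'$ to $F$.

We claim that ${\rm D}_{w_0}$ holds. We may assume that $w_0$ is non-trivial. Given a Hensel polynomial $g$ for $w_0$ and $a\in F^\times$, there is $x\in F^*$ with $w'(g(x))>w'(a)$, hence with $v^*(g(x))>v^*(a)$.
So there is $x\in F$ with $v(g(x))>v(a)$, and then $w_0(g(x))\geq w_0(a)$.

Next, $v$ is strict over $w_0$. Indeed, let $g\in\OO_{w_0}[X]$ be monic and non-constant with separable reduction.
As $v^*$ is strict over $w'$, Hensel's lemma gives a zero of $g$ in $(F^*)^h$, and by \eqref{eq:sandwich} there is one in $F^h$.
So every non-constant separable polynomial over $Fw_0$ has a zero in the henselization of $(Fw_0,\bar v)$, which is therefore separably closed.

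By (1) there is a non-trivial coarsening $w_1$ of $v$ such that $(Fw_1,\bar v)$ is not henselian. Let $w$ be the finer of $w_0$ and $w_1$.
Then $w$ is non-trivial, and $v$ is strict over $w$ because residue fields of separably closed fields are separably closed.
Finally, $(Fw,\bar v)$ is not henselian. This is clear if $w=w_1$. Otherwise $w=w_0$ induces a henselian valuation on $Fw_1$ by ${\rm D}_{w_0}$, and a composition of henselian valuations is henselian.
Hence $Fw$ is not separably closed, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $Fv$ have a separable quadratic extension. By Theorem \ref{thm:A} we may assume that $Fv$ is not real.
Then there is $b\in F$ such that $1+b^2$ is not a square in $F^h$.
Indeed, if $Fv$ has characteristic different from $2$, then all its elements are sums of squares but not all are squares, so some $1+\bar b^2$ is a non-square.
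In characteristic $2$, choose $e\in\OO_v$ such that $X^2+X-\bar e$, and hence $X^2+X-\bar e^2$, has no zero in $Fv$, and put $b=2e$.

By \eqref{eq:sandwich}, $1+b^2$ is not a square in $(F^*)^h$, and $F^*v^*$ is not algebraically closed.
Propositions \ref{prop:sha} and \ref{prop:bounded} give $\OO_{F^*}\subseteq\OO_{v^*}$. So $v^*$ is arithmetic and ${\rm D}_v$ holds.
If $Fv$ is finite of characteristic $p$, then $\OO_{v^*}$ is the localization of $\OO_{F^*}$ at the maximal ideal $p\OO_{F^*}$, so $v$ is a $p$-valuation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:def}]
By \cite[Theorem 1.1]{AF}, such a definition fails to exist if and only if $F$ has \emph{embedded residue}: some elementary extension $L$ of $F$ carries a non-trivial valuation $w$ such that $Lw$ embeds into $L$.
If $F$ is real closed or non-trivially henselian, then a suitable ultrapower of $F$ carries a non-trivial henselian valuation of residue characteristic zero. Its residue field can be lifted, so $F$ has embedded residue.

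Conversely, let $(L,w)$ be as above, and suppose that $F$ is neither real closed nor non-trivially henselian. In particular, $F$ is not algebraically closed.
As $Lw$ has characteristic zero, it contains $F$, and the embedding $Lw\to L$ restricts to an automorphism of $F$.
Hence $F$ is existentially closed in $Lw$, and by \eqref{eq:sandwich} also in $k=L^*w^*$.
So $k$ is neither algebraically closed nor real closed. By Theorem \ref{thm:A} it is not real.

We claim that $\OO_{L^*}\subseteq\OO_{w^*}$. Under the finiteness assumption this is Corollary \ref{cor:ostrowski}.
If $\cd(F)>1$, take a Severi--Brauer variety without rational points over a finite extension $F'$ of $F$. It has no point over $F'k$, hence by properness none over $F'(L^*)^h$, and Proposition \ref{prop:brauer} applies.

By Lemma \ref{lem:PAC}, $k$ carries a possibly trivial henselian valuation whose residue field $k_0$ is finite or PAC.
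Its restriction to the relatively algebraically closed subfield $F$ is henselian, hence trivial.
So $k_0$ is PAC of characteristic zero and embeds into $k$ over $F$. Being existentially closed in $k_0$, the field $F$ is PAC, and so is $L$.
By the Frey--Prestel theorem $Lw$ is algebraically closed, a contradiction.
\end{proof}

\section{Failure of denseness}\label{sec:counter}

In the example of \cite[Remark 6.12]{ADF} the henselization is algebraically closed. The following variant shows that Theorem \ref{thm:A} does not extend to cohomological dimension one. It also shows that algebraically closed residue fields of every characteristic have to be excluded in Theorem \ref{thm:B}.

\begin{Example}\label{ex:sharp}
Let $(F,w)$ be a non-principal ultraproduct of the valued fields $(\QQ,v_p)$, where $p$ runs over the prime numbers.
Then $F\equiv\QQ$, the value group $wF$ is a $\ZZ$-group, and $Fw$ is an uncountable pseudofinite field of characteristic zero.
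Choose a non-trivial valuation $\bar v$ on $Fw$, of any prescribed residue characteristic, and let $v$ be its composition with $w$.

By the Frey--Prestel theorem $v$ is strict over $w$. Hence $\bar v$ is not henselian, and $F$ is not dense in the henselization $F^h$ of $(F,v)$.
With respect to the prolongation of $w$, the field $F^h$ is henselian, with value group $wF$ and algebraically closed residue field of characteristic zero.
Its absolute Galois group is therefore $\hat{\ZZ}$, and $\cd(F^h)=1$.
\end{Example}

\begin{thebibliography}{ADF2}

\bibitem[ADF]{ADF} S.~Anscombe, P.~Dittmann and A.~Fehm, \emph{Denseness results in the theory of algebraic fields}, Ann. Pure Appl. Logic 172 (2021), 102973. Numbering as in arXiv:1909.12188.

\bibitem[ADF2]{ADF2} S.~Anscombe, P.~Dittmann and A.~Fehm, \emph{A $p$-adic analogue of Siegel's theorem on sums of squares}, Math. Nachr. 293 (2020).

\bibitem[AF]{AF} S.~Anscombe and A.~Fehm, \emph{Characterizing diophantine henselian valuation rings and valuation ideals}, Proc. London Math. Soc. 115 (2017).

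\bibitem[BB]{BB} M.~Bhargava and A.~Burungale, \emph{A Diophantine definition of $\ZZ$ in $\QQ$}, arXiv:2611.16130.

\bibitem[CSS]{CSS} J.-L.~Colliot-Th\'el\`ene, A.~N.~Skorobogatov and P.~Swinnerton-Dyer, \emph{Hasse principle for pencils of curves of genus one whose Jacobians have rational $2$-division points}, Invent. Math. 134 (1998).

\bibitem[Di1]{Dit} P.~Dittmann, \emph{Irreducibility of polynomials over global fields is diophantine}, Compos. Math. 154 (2018).

\bibitem[Di2]{DitT} P.~Dittmann, \emph{A model-theoretic approach to the arithmetic of global fields}, doctoral thesis, University of Oxford, 2018.

\bibitem[EP]{EP} A.~J.~Engler and A.~Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem[FJ]{FJ} M.~D.~Fried and M.~Jarden, \emph{Field Arithmetic}, third edition, Springer, 2008.

\bibitem[HSW]{HSW} Y.~Harpaz, A.~N.~Skorobogatov and O.~Wittenberg, \emph{The Hardy--Littlewood conjecture and rational points}, Compos. Math. 150 (2014).

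\bibitem[Kai]{Kai} W.~Kai, \emph{Linear patterns of prime elements in number fields}, arXiv:2306.16983.

\bibitem[KP]{KP} P.~Koymans and C.~Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.

\bibitem[KPV]{KPV} A.~Kozachinskiy, H.~Pasten and X.~Vidaux, \emph{Why should $\ZZ$ be Diophantine in $\QQ$?}, arXiv:2611.17124.

\bibitem[MR]{MR} B.~Mazur and K.~Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010).

\bibitem[OAI]{OAI} OpenAI, \emph{A pointwise $2$-converse for elliptic curves with rational two-torsion}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Poo]{Poo} B.~Poonen, \emph{Characterizing integers among rational numbers with a universal-existential formula}, Amer. J. Math. 131 (2009).

\bibitem[PS]{PS} B.~Poonen and M.~Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999).

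\bibitem[Pop]{Pop} F.~Pop, \emph{Classically projective groups and pseudo classically closed fields}, in: Valuation Theory and its Applications II, Amer. Math. Soc., 2003.

\bibitem[Sch]{Sch} E.~F.~Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}, Math. Ann. 310 (1998).

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem[TTV]{TTV} W.~Tautz, J.~Top and A.~Verberkmoes, \emph{Explicit hyperelliptic curves with real multiplication and permutation polynomials}, Canad. J. Math. 43 (1991).

\bibitem[Zyw]{Zyw} D.~Zywina, \emph{Rank one elliptic curves and rank stability}, arXiv:2505.16960.

\end{thebibliography}

\end{document}
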